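\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\k}{\Bbbk}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qr}{\operatorname{Q}_{\mathrm r}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\val}[1]{\langle #1\rangle}
\newcommand{\til}[1]{\widetilde{#1}}

\begin{document}

\title{Rational ideals and Pl\"ucker coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let an affine algebraic group $G$ over an algebraically closed field act
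rationally on an associative algebra $R$. A theorem of Lorenz, extending
work of M{\oe}glin, Rentschler and Vonessen, matches the $G$-orbits of
rational ideals of $R$ with the $G$-rational ideals. We give a short proof,
for arbitrary $R$ and $G$ and in all characteristics.

The intersection of a rational ideal $P$ with a finite-dimensional
$G$-submodule of $R$ is a point of a Grassmannian. We show that the
equations of the orbit closure of this point can be read off from
$\bigcap_{g\in G} g.P$. This proves the uniqueness part of the theorem.
The existence part follows from uniqueness by Galois descent.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{}
Let $R$ be an associative algebra with $1$ over a field $\k$, and let
$\cC(R)$ denote its extended centroid (\S\ref{SS:C}). A prime ideal $P$ of
$R$ is \emph{rational} if $\cC(R/P)=\k$. We write $\Rat R$ for the set of
these ideals.

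Suppose that a group $G$ acts on $R$ by $\k$-algebra automorphisms. The
\emph{core} of a subspace $X\subseteq R$ is
\[
(X:G)=\bigcap_{g\in G} g.X\ ,
\]
the largest $G$-stable subspace of $X$. A proper $G$-stable ideal $I$ is
\emph{$G$-prime} if nonzero $G$-stable ideals of $R/I$ always have a nonzero
product. It is \emph{$G$-rational} if, in addition, $\cC(R/I)^G=\k$. The
algebra $R$ is called rational or $G$-rational if its zero ideal is.

\subsection{}
The purpose of this note is to give a simple proof of the following result
\cite[Theorem 1]{Lo08}.

\begin{thm}[Lorenz] \label{T:main}
Assume that $\k$ is algebraically closed and that $G$ is an affine algebraic
$\k$-group acting rationally on $R$ by $\k$-algebra automorphisms. Then:
\begin{enumerate}
\item[(a)] The core of a rational ideal of $R$ is $G$-rational.
\item[(b)] Two rational ideals have the same core if and only if they lie in
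the same $G$-orbit.
\item[(c)] Every $G$-rational ideal of $R$ is the core of a rational ideal.
\end{enumerate}
\end{thm}

\subsection{}
The theorem originates in a question of Dixmier on primitive ideals of
enveloping algebras \cite[Problem 11]{Di96}. M{\oe}glin and Rentschler
\cite{MR81}, \cite{MR86} proved it in characteristic $0$, and Vonessen
\cite{Vo98} in any characteristic, under Goldie hypotheses which Lorenz
then removed.

The proof in \cite{Lo08} first reduces to connected $G$ by comparing extended
centroids along subgroups of finite index. Using the unirationality of $G$
and generic flatness, it constructs an equivariant embedding of $\cC(R/I)$
into the function field $\k(G)$. It then identifies the rational ideals
having core $I$ with such embeddings, and finally appeals to Vonessen's
theorem \cite[Theorem 4.7]{Vo98} that $G$ permutes the embeddings
transitively. The later articles \cite{Lo09}, \cite{LNY20} develop this
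method further to describe all primes with a given core. I am not aware of an
earlier proof along different lines.

\subsection{}
None of these steps is needed below. In Section~\ref{S:C}, rationality of $P$
is expressed as a linear condition: a tensor
$\sum a_1\otimes\dots\otimes a_m$ vanishes modulo $P$ exactly if all elements
$\sum a_1x_1a_2\cdots x_{m-1}a_m$ with $x_i\in R$ lie in $P$. In
Section~\ref{S:G}, we apply this to skew-symmetric tensors from a
finite-dimensional $G$-submodule $V\subseteq R$. The outcome is that $(P:G)$
determines the closure of the orbit of $V\cap P$ in a Grassmannian. Since an
orbit is determined by its closure, we obtain (b).

Part (c) is easy to prove over a suitable extension field of $\k$. By (b),
the solutions over that field form one orbit in a projective space. This
orbit is stable under the Galois group, so it has a $\k$-point, and that
point is a solution over $\k$.

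Apart from standard properties of the extended centroid, listed in
\S\ref{SS:C}, we use the Nullstellensatz and the fact that orbits of
algebraic groups are open in their closures. Disconnected groups and positive
characteristic require no separate treatment.

\subsection{}
Several ingredients are borrowed. Lemma~\ref{L:tensor} is Martindale's
minimal length argument \cite{Ma69} with a group action added, and the
necessity of the criterion in Proposition~\ref{P:criterion}(a) is essentially
his theorem on linear generalized identities. Testing linear dependence over
the extended centroid with Capelli polynomials is a classical device; see
\cite[\S2.3]{BMM96}. Replacing a subspace by a line in an exterior power is
Chevalley's trick, and Lemma~\ref{L:descent} is standard Galois descent. The
ideal in Lemma~\ref{L:generic} is modelled on \cite[Lemme 3.3]{MR81} and
\cite[Lemma 14]{Lo08}; Lorenz uses it to prove a version of (c) under
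countability hypotheses \cite[Proposition 15]{Lo08}. To my knowledge, what is
new here is Proposition~\ref{P:equations} and the way in which (b) and (c)
are derived from it.


\section{The extended centroid} \label{S:C}

In this section, $\k$ is any field unless stated otherwise, and groups are
abstract groups acting by $\k$-algebra automorphisms. We write
$\otimes=\otimes_\k$, and $M_L=M\otimes L$ for a $\k$-vector space $M$ and an
extension field $L$ of $\k$.

\subsection{Background} \label{SS:C}
Let $\sE$ be the set of ideals of $R$ whose left annihilator is zero. The
\emph{extended centroid} $\cC(R)$ is the center of the Amitsur-Martindale
ring of quotients $\Qr(R)=\varinjlim_{A\in\sE}\Hom(A_R,R_R)$. This ring
contains $R$, and automorphisms of $R$ extend uniquely to it. We will use the
following standard facts; see \cite{Am72} and, for the last assertion,
\cite[Theorem 3.2]{BM79}.
\begin{enumerate}
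\item[(C1)] For $q\in\cC(R)$, the ideal $D_q=\{r\in R\mid qr\in R\}$ belongs
to $\sE$. If $qA=0$ for some $A\in\sE$, then $q=0$.
\item[(C2)] Every $(R,R)$-bimodule map $A\to R$ with $A\in\sE$ is
multiplication by an element of $\cC(R)$.
\item[(C3)] If $R$ is prime, then $C=\cC(R)$ is a field, and the subring
$RC\subseteq\Qr(R)$ is prime with extended centroid $C$.
\end{enumerate}

\subsection{Stable bimodules}
For a $\k$-vector space $W$, we let $R$ act on both sides of $R\otimes W$
through the first factor, and likewise any group that acts on $R$.

\begin{lem} \label{L:tensor}
If $R$ is $G$-rational, then every nonzero $G$-stable subbimodule
$B\subseteq R\otimes W$ contains a nonzero element of the form $a\otimes w$.
\end{lem}

\begin{proof}
Take $0\neq b=\sum_{i=1}^n a_i\otimes w_i\in B$ with $n$ as small as
possible; the $w_i$ are then linearly independent. Put
$B'=B\cap\bigoplus_i R\otimes w_i$. The coordinate maps $p_i\colon B'\to R$
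are $G$-equivariant bimodule maps, and $p_1$ is injective by the choice of
$n$. Its image $A$ is a nonzero $G$-stable ideal. The left annihilator of $A$
is also a $G$-stable ideal, so it vanishes by $G$-primeness. By (C2), the map
$p_ip_1^{-1}\colon A\to R$ is multiplication by some $q_i\in\cC(R)$.
Equivariance gives $(g.q_i-q_i)A=0$ for all $g\in G$. Hence
$q_i\in\cC(R)^G=\k$ by (C1), and $b=a_1\otimes\sum_i q_iw_i$.
\end{proof}

\subsection{A criterion for rationality}
For $t=\sum a_1\otimes\dots\otimes a_m\in R^{\otimes m}$ and $x_i\in R$, put
\[
t(x_1,\dots,x_{m-1})=\sum a_1x_1a_2x_2\cdots x_{m-1}a_m\ ,
\]
and let $\val{t}\subseteq R$ be the set of all these values. For $m=1$, this
means $\val t=\{t\}$.

\begin{prop} \label{P:criterion}
Let $P$ be a proper ideal of $R$, and let $\bar t$ denote the image of
$t\in R^{\otimes m}$ in $(R/P)^{\otimes m}$.
\begin{enumerate}
\item[(a)] $P$ is rational if and only if
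\begin{equation} \label{E:criterion}
\val t\subseteq P \iff \bar t=0
\qquad\text{for all $m\ge1$ and $t\in R^{\otimes m}$.}
\end{equation}
\item[(b)] If $P$ is rational, then $(P:G)$ is $G$-rational for every group
$G$ acting on $R$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $P$ be rational. To prove \eqref{E:criterion}, we may assume that $P=0$,
and we must show that $B_m=\{t\in R^{\otimes m}\mid\val t=0\}$ is zero. This
is clear for $m=1$. For $m>1$, the formula
\[
(rts)(x_1,\dots,x_{m-1})=r\,t(sx_1,x_2,\dots,x_{m-1})\qquad(r,s\in R)
\]
shows that $B_m$ is a subbimodule of $R\otimes R^{\otimes(m-1)}$. If
$B_m\neq0$, then Lemma~\ref{L:tensor} for the trivial group gives
$0\neq a\otimes w\in B_m$. Thus $aR\val w=0$. Since $R$ is prime, we get
$0\neq w\in B_{m-1}$, and we are done by induction.

Now assume \eqref{E:criterion}. We show that $(P:G)$ is $G$-rational for any
$G$. This will prove (b) and, for $G=1$, the other half of (a).

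Taking $t=a\otimes b$ in \eqref{E:criterion}, we see that $P$ is prime.
Therefore $(P:G)$ is $G$-prime. Factoring it out, we may assume that $P$
contains no nonzero $G$-stable ideal. Let $q\in\cC(R)^G$. The ideal $D_q$ is
nonzero and $G$-stable, so there is an element $a\in D_q\setminus P$. For
every $b\in D_q$ we have $\val{qb\otimes a-b\otimes qa}=0$, because $q$ is
central. By \eqref{E:criterion},
\[
\overline{qb}\otimes\bar a=\bar b\otimes\overline{qa}\ .
\]
Fix a linear form $f$ on $R/P$ with $f(\bar a)=1$ and apply it to the second
factor. This gives $\overline{qb}=\lambda\bar b$, where
$\lambda=f(\overline{qa})\in\k$ is independent of $b$. So the $G$-stable
ideal $(q-\lambda)D_q$ lies in $P$ and must vanish. By (C1), $q=\lambda$.
\end{proof}

\subsection{Scalar extension and descent}
Since the criterion is linear, it is insensitive to the base field; compare
\cite[Theorem 3.5]{EMO75}.

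\begin{cor} \label{C:scalar}
Let $L/\k$ be a field extension. An ideal $P$ of $R$ is rational if and only
if $P_L$ is a rational ideal of the $L$-algebra $R_L$.
\end{cor}

\begin{proof}
We may assume that $P=0$ and $R\neq0$. The $m$-th tensor power of $R_L$ over
$L$ is $R^{\otimes m}\otimes L$. Write an element of it as
$t=\sum_j t_j\otimes\lambda_j$ with $\k$-linearly independent
$\lambda_j\in L$. As $t(x_1,\dots,x_{m-1})$ is $L$-multilinear, its vanishing
can be tested on $x_i\in R$. Thus $\val t=0$ if and only if $\val{t_j}=0$ for
all $j$. Now apply Proposition~\ref{P:criterion}(a).
\end{proof}

\begin{lem} \label{L:descent}
Let $\k\subseteq L$ be algebraically closed fields and put
$\Gamma=\Aut(L/\k)$.
\begin{enumerate}
\item[(a)] If $M$ is a $\k$-vector space and $N\subseteq M_L$ is a
$\Gamma$-stable $L$-subspace, then $N=(N\cap M)_L$.
\item[(b)] Every nonempty $\Gamma$-stable locally closed subset
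$O\subseteq\PP^n(L)$ contains a point of $\PP^n(\k)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Any $\lambda\in L\setminus\k$ belongs to a transcendence basis of $L/\k$,
so some element of $\Gamma$ sends it to $\lambda+1$. Hence $L^\Gamma=\k$.
Since $\cC(L)=L$, the $\k$-algebra $L$ is $\Gamma$-rational. The image of $N$
in $L\otimes\bigl(M/(N\cap M)\bigr)$ is a $\Gamma$-stable $L$-subspace
containing no nonzero element $1\otimes w$. By Lemma~\ref{L:tensor}, this
image is zero.

(b) The closed sets $\overline O$ and $\overline O\setminus O$ are
$\Gamma$-stable. By (a), their homogeneous ideals are spanned by forms with
coefficients in $\k$. Choose such forms $F_1,\dots,F_s$ defining
$\overline O$, and such a form $F$ of positive degree that vanishes on
$\overline O\setminus O$ but not on all of $O$. The system
$F_1=\dots=F_s=0$, $F=1$ is solvable in $L$. By the Nullstellensatz it is
solvable in $\k$, and every solution represents a point of $O$.
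\end{proof}


\section{Rational actions of algebraic groups} \label{S:G}

From here on, $\k$, $G$ and $R$ are as in Theorem~\ref{T:main}.

\subsection{Finite-dimensional submodules}
Rationality of the action means that $R$ is the union of finite-dimensional
$G$-stable subspaces $V$, and that each $G\to\GL(V)$ is a morphism of
algebraic groups. Let $\sV$ be the set of all such $V$ with $1\in V$. It is
directed by inclusion and its union is $R$. Note that
$g.(V\cap P)=V\cap g.P$ for $V\in\sV$, $g\in G$ and any ideal $P$.

Recall that, for an algebraic action of $G$ on a variety, stabilizers of
points are closed and every orbit is open in its closure
\cite[1.7, 1.8]{Bo91}. In particular, two orbits with the same closure are
dense open subsets of that closure; so they meet, and hence they coincide.

\subsection{Pl\"ucker coordinates} \label{SS:pluecker}
Let $V\in\sV$ and let $U\subseteq V$ be a subspace of codimension $d\geq1$.
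Choose $e_1,\dots,e_d\in V$ forming a basis modulo $U$. Define
$\omega_U\in(\Lambda^dV)^*$ by the requirement that $\xi\in\Lambda^dV$ and
$\omega_U(\xi)\,e_1\wedge\dots\wedge e_d$ have the same image in
$\Lambda^d(V/U)$. The line $\k\omega_U$ depends only on $U$. It is the
Pl\"ucker point
\[
[U]\in\PP\bigl((\Lambda^dV)^*\bigr)\ ,
\]
and the map $U\mapsto[U]$ is injective and $G$-equivariant. The forms of
degree $n\geq1$ on $(\Lambda^dV)^*$ are the functions
\[
F_\tau(\omega)=\omega^{\otimes n}(\tau)\qquad\text{with }
\tau\in(\Lambda^dV)^{\otimes n}.
\]
For each $j\ge1$, consider the linear map
\[
\alpha\colon\Lambda^jV\to R^{\otimes j},\qquad
v_1\wedge\dots\wedge v_j\mapsto
\sum_{\pi\in S_j}\sgn(\pi)\,v_{\pi(1)}\otimes\dots\otimes v_{\pi(j)}\ .
\]
The elements of $\val{\alpha(v_1\wedge\dots\wedge v_j)}$ are thus values of
the $j$-th Capelli polynomial. The next result is the heart of the proof.

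\begin{prop} \label{P:equations}
Let $P\in\Rat R$ and $V\in\sV$. Put $I=(P:G)$ and $d=\dim V/(V\cap P)$.
\begin{enumerate}
\item[(a)] $d$ is the largest integer $j$ such that
$\val{\alpha(\xi)}\not\subseteq I$ for some $\xi\in\Lambda^jV$.
\item[(b)] A form $F_\tau$, $\tau\in(\Lambda^dV)^{\otimes n}$, vanishes on
the orbit $G.[V\cap P]$ if and only if
$\val{\alpha^{\otimes n}(\tau)}\subseteq I$.
\end{enumerate}
In particular, $d$ and the closure of $G.[V\cap P]$ depend only on $V$ and
$I$.
\end{prop}

\begin{proof}
Note that $d\geq1$, because $1\in V$. Fix $g\in G$. The ideal $g.P$ is
rational, and $U=V\cap g.P$ has codimension $d$ in $V$. Choose the $e_i$ as
above and let bars denote images modulo $g.P$. For $\xi\in\Lambda^jV$, the
tensor $\overline{\alpha(\xi)}$ depends only on the image of $\xi$ in
$\Lambda^j(V/U)$. So it is zero for $j>d$, while for $j=d$,
\[
\overline{\alpha(\xi)}=\omega_U(\xi)\,e\qquad\text{with}\quad
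e=\sum_{\pi\in S_d}\sgn(\pi)\,
\bar e_{\pi(1)}\otimes\dots\otimes\bar e_{\pi(d)}\ .
\]
Here $e\neq0$ in every characteristic, since its summands are linearly
independent. By Proposition~\ref{P:criterion}(a),
$\val{\alpha(\xi)}\subseteq g.P$ holds for all $\xi$ if $j>d$, and fails for
some $\xi$ if $j=d$. As $g$ is arbitrary, (a) follows.

Taking tensor powers in the last formula, we obtain
$\overline{\alpha^{\otimes n}(\tau)}=F_\tau(\omega_U)\,e^{\otimes n}$.
Proposition~\ref{P:criterion}(a) now gives
\[
F_\tau\text{ vanishes at }g.[V\cap P]
\iff\val{\alpha^{\otimes n}(\tau)}\subseteq g.P\ .
\]
Letting $g$ run over $G$ yields (b).
\end{proof}

\subsection{Rational ideals with a given core}
Put $\Rat_IR=\{P\in\Rat R\mid(P:G)=I\}$. This set is clearly $G$-stable.

\begin{thm} \label{T:fibre}
Let $P\in\Rat_IR$. Then $\Rat_IR=G.P$. Moreover, for all sufficiently large
$V\in\sV$, the map $P'\mapsto[V\cap P']$ is a bijection from $\Rat_IR$ onto
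the orbit $G.[V\cap P]$.
\end{thm}

\begin{proof}
Given $P'\in\Rat_IR$ and $V\in\sV$, put
\[
T_V=\{g\in G\mid V\cap g.P=V\cap P'\}\ .
\]
By Proposition~\ref{P:equations}, the orbits of $[V\cap P]$ and $[V\cap P']$
lie in the same projective space and have the same closure, so they coincide.
Hence $T_V$ is nonempty. Being a coset of the stabilizer of $[V\cap P]$, it is
closed in $G$. The sets $T_V$ decrease as $V$ grows, $\sV$ is directed, and
$G$ is a noetherian space. Therefore, for all sufficiently large $V$,
\[
\emptyset\neq T_V=\bigcap_{V'\in\sV}T_{V'}=\{g\in G\mid g.P=P'\}\ .
\]
This shows that $P'\in G.P$. For $P'=P$, it shows that $P$ and $[V\cap P]$
have the same stabilizer when $V$ is large, which is the second assertion.
\end{proof}

\subsection{Existence over an extension field}
For a field $L\supseteq\k$, we let $G$ act $L$-linearly on $R_L$.

\begin{lem} \label{L:generic}
If $R$ is $G$-rational, then there are an algebraically closed field
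$L\supseteq\k$ and a rational ideal $\til Q$ of the $L$-algebra $R_L$ with
$(\til Q:G)=0$.
\end{lem}

\begin{proof}
The union of a chain of ideals with zero core again has zero core, because
every $G$-orbit in $R$ spans a finite-dimensional space. By Zorn's Lemma,
there is an ideal $Q$ of $R$ that is maximal subject to $(Q:G)=0$. For ideals
$A,B\supsetneq Q$, the product $(A:G)(B:G)$ is a nonzero $G$-stable ideal, so
$AB\not\subseteq Q$. Thus $Q$ is prime.

Let $L$ be an algebraic closure of the field $C=\cC(R/Q)$. By (C3) and
Corollary~\ref{C:scalar}, the $L$-algebra $(R/Q)C\otimes_CL$ is rational. So
the kernel $\til Q$ of the natural surjection
\[
R_L\longrightarrow (R/Q)C\otimes_CL
\]
is a rational ideal of $R_L$, and $\til Q\cap R=Q$. Its core $(\til Q:G)$ is
a $G$-stable ideal of $R\otimes L$ that meets $R$ in $(Q:G)=0$. Hence it
contains no nonzero element $a\otimes\lambda$, and it is zero by
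Lemma~\ref{L:tensor}.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}} \label{SS:proof}
Parts (a) and (b) are contained in Proposition~\ref{P:criterion}(b) and
Theorem~\ref{T:fibre}. For (c), we factor out the given $G$-rational ideal.
Thus $R$ is $G$-rational, and we have to find $P\in\Rat R$ with $(P:G)=0$.
Take $L$ as in Lemma~\ref{L:generic}, so that the set
\[
\cX=\{\til P\in\Rat R_L\mid(\til P:G)=0\}
\]
is nonempty.

Let $G(L)$ be the affine algebraic $L$-group with coordinate ring
$\k[G]\otimes L$. Extending scalars in the morphisms $G\to\GL(V)$,
$V\in\sV$, we obtain a rational action of $G(L)$ on $R_L$ by $L$-algebra
automorphisms. The subgroup $G$ is dense in $G(L)$: if
$\sum_j f_j\otimes\lambda_j$ vanishes on $G$ and the $\lambda_j$ are
$\k$-linearly independent, then all $f_j$ are zero. Since the stabilizer of a
subspace of $V_L$ is closed, $G$ and $G(L)$ have the same stable
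$L$-subspaces in $R_L$, and hence they define the same cores. We may
therefore apply Theorem~\ref{T:fibre} over $L$. For a large enough $V\in\sV$
and some $d$, it gives a bijection
\begin{equation} \label{E:bijection}
\cX\longrightarrow O\subseteq\PP\bigl((\Lambda^dV_L)^*\bigr),\qquad
\til P\mapsto[V_L\cap\til P]\ ,
\end{equation}
where $O$ is a $G(L)$-orbit. In particular, $O$ is locally closed.

The group $\Gamma=\Aut(L/\k)$ acts on $R_L$ by ring automorphisms that
preserve $L$ and commute with $G$, so it permutes $\cX$. Give
$\PP\bigl((\Lambda^dV_L)^*\bigr)$ the coordinates that come from a $\k$-basis
of $V$. The coordinates of $[U]$ are then the maximal minors of any matrix of
a surjection $V_L\to L^d$ with kernel $U$. Therefore \eqref{E:bijection} is
$\Gamma$-equivariant, and $O$ is $\Gamma$-stable.

By Lemma~\ref{L:descent}(b), some point of $O$ is fixed by $\Gamma$. Since
\eqref{E:bijection} is injective, the corresponding ideal $\til P\in\cX$ is
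$\Gamma$-stable. By Lemma~\ref{L:descent}(a), $\til P=P_L$ with
$P=\til P\cap R$. The ideal $P$ is rational by Corollary~\ref{C:scalar}, and
$(P:G)\subseteq(\til P:G)=0$. This proves (c). \qed

\subsection{A final remark}
The question is raised in \cite[\S3.7.3]{Lo08} whether an ideal $Q$ that is
maximal subject to $(Q:G)=0$ must itself be rational. For $G$-rational $R$,
the above argument shows that it must; compare the description of the strata
in \cite[Theorem 9]{Lo09}. Indeed, construct $L$ and $\til Q$ from $Q$ as in
Lemma~\ref{L:generic}, and let $P$ be as in \S\ref{SS:proof}. Since $\cX$ is a
single orbit, $g.Q\subseteq g.\til Q=P_L$ for some $g\in G(L)$. The condition
$g.Q\subseteq P_L$ is the vanishing at $g$ of the functions
$x\mapsto f(x.r)$ in $\k[G]$, where $r\in Q$ and $f$ runs over the linear
forms on $R$ that kill $P$. By the Nullstellensatz, these functions have a
common zero $h\in G$. Then $Q\subseteq h^{-1}.P$, and maximality gives
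$Q=h^{-1}.P\in\Rat R$.

\end{document}
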